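# Cosmology in general f(R,T) gravity: adiabatic models and a no-go theorem for acceleration without dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $f(R,T)$ gravity with a barotropic fluid, without assuming a form for $f$. With the usual field equations, the adiabatic condition on an open set of FLRW solutions forces $f=f_1(R)+F(T)$ and fixes $F_T$ in closed form. For $f=R+F(T)$, with any constant equation of state and any spatial curvature, there are exactly eighteen types of evolution. Seven of them occur in theories that are stable and causal at all densities. For separable and non-separable $f$, stability and causality give the sharp bounds $-\kappa/2\le f_T\le 2\kappa p'/(1-3p')$. Finally, a stable theory that is defined for all $R$ and reduces to general relativity in vacuum cannot accelerate the universe with ordinary matter. This last result also holds for the field equations derived from a fluid action.

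## 1 Introduction

Observations of Type Ia supernovae show that the cosmic expansion is accelerating [1,2]. General relativity (GR) explains this by a cosmological constant or by matter with negative pressure. An alternative is to modify the gravitational action. In $f(R,T)$ gravity [3] the action depends on the trace $T$ of the energy-momentum tensor, so one may hope that ordinary matter causes the acceleration.

Sun and Huang [4] pursued this idea for $f=R+F(T)$. They fixed $F$ by the adiabatic condition, found nine types of flat universe for $w=0,\pm\frac13,\pm1$, and compared three dust modes with supernova data. Their power law for $F$ also appears in [5,6], and its dynamics was studied further in [7].

Several objections to such models are known. The adiabatic dust model has strongly scale-dependent perturbations [5] and is disfavoured by background data [8]. Full conservation together with Solar System tests leaves only a constant $F$ [9], and a linear $F$ is tightly bounded by the Earth's atmosphere [10]. For static stars, the conservative $F$ is known for any barotropic fluid, and regularity at $T=0$ makes it constant in a polytropic envelope [11]. All these works assume that $f$ is separable. The usual field equations have also been criticised, because they differ from those obtained by varying a complete fluid action [12,13].

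We drop the separable form and ask which theories are adiabatic, how their universes evolve, and whether the trace coupling can cause stable acceleration. Our main tool is the sound speed. It has been used to constrain unified dark fluids [14] and other curvature-matter couplings [15]; see also [16]. The new step is to read the causality condition as a differential inequality for $f_T$ and integrate it. This gives bounds on the whole function $f$ rather than on the parameters of one model.

Section 2 sets up the field equations and the sound speed. Section 3 finds the adiabatic theories, and section 4 classifies the evolution for $f=R+F(T)$. Section 5 derives the bounds and the no-go theorem. Section 6 discusses their scope.

## 2 f(R,T) gravity

### 2.1 Field equations

The action is $\frac1{2\kappa}\int f(R,T)\sqrt{-g}\,d^4x+I_m$, with $\kappa>0$ and signature $(-+++)$. The function $f$ is smooth wherever matter is present. Matter is a perfect fluid with velocity $u^\mu$, density $\rho>0$, pressure $p(\rho)$ and trace $T=3p-\rho$.

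A prime on $p$, $T$ or $s$ (defined in section 3) means $d/d\rho$. A dot means $u^\mu\nabla_\mu$, and $\theta=\nabla_\mu u^\mu$. The number density $n$ is defined by $dn/n=d\rho/(\rho+p)$.

Put $\phi=f_R$ and $W=f-Rf_R$. The field equations take the form

$$\phi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi=h\,u_\mu u_\nu+Pg_{\mu\nu},\qquad E:=h-P. \tag{2.1}$$

The standard equations of [3,4], with $L_m=p$, correspond to

$$h=(\kappa+f_T)(\rho+p),\qquad P=\kappa p+\tfrac12W. \tag{S}$$

Varying Brown's fluid action gives instead the source $\kappa T_{\mu\nu}-\frac12f_TT'(\rho+p)(g_{\mu\nu}+u_\mu u_\nu)$ [13], which corresponds to

$$h=(\kappa-\tfrac12T'f_T)(\rho+p),\qquad E=\kappa\rho-\tfrac12W. \tag{V}$$

Sections 2 and 5.3 apply to both versions. Elsewhere we use (S).

The trace of (2.1) is

$$3\Box\phi=\phi R-h+4P. \tag{2.2}$$

Its divergence, by $(\Box\nabla_\nu-\nabla_\nu\Box)\phi=R_{\mu\nu}\nabla^\mu\phi$, is

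$$\nabla^\mu(h\,u_\mu u_\nu)+\nabla_\nu P=-\tfrac12R\,\nabla_\nu\phi. \tag{2.3}$$

For $\phi>0$, let $\tilde g=\phi g$ and $\tilde u_\mu=\sqrt\phi\,u_\mu$. Then (2.1) becomes

$$\tilde R_{\mu\nu}=\phi^{-2}\big[h(\tilde u_\mu\tilde u_\nu+\tfrac12\tilde g_{\mu\nu})-P\tilde g_{\mu\nu}\big]+\tfrac32\,\partial_\mu\ln\phi\,\partial_\nu\ln\phi. \tag{2.4}$$

### 2.2 Three cases and the sound speed

Near each point of an open dense set, $f$ belongs to one of three cases:

- (I) $f_R$ is constant.
- (II) $f_{RR}\ne0$.
- (III) $f_{RR}\equiv0$ and $f_{RT}\ne0$.

In case (III), $\phi$ is a function of $\rho$, so (2.2) is a wave equation for $\rho$. The density then does not behave as a fluid variable. This case is covered by Results 1 and 6 below.

In case (II) we use $(\phi,\rho)$ as variables, a partial form of the scalar-tensor representation [17]. Then

$$W_\phi=-R,\qquad W_T=f_T,\qquad W_{T\phi}=\frac{f_{RT}}{f_{RR}},\qquad W_{TT}=f_{TT}-\frac{f_{RT}^2}{f_{RR}}.$$

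From now on, **derivatives with respect to $\rho$ are taken at fixed $\phi$**. In case (I), $W$ depends on $T$ alone.

Let $D_\nu$ be the gradient projected orthogonally to $u$. The two projections of (2.3) are

$$E_\rho\dot\rho+h\theta=(\tfrac12R-E_\phi)\dot\phi,\qquad h\dot u_\nu+P_\rho D_\nu\rho=-(\tfrac12R+P_\phi)D_\nu\phi. \tag{2.5}$$

The right-hand sides are absent in case (I).

In harmonic coordinates for $\tilde g$, equations (2.4) and (2.2) are wave equations whose sources contain $\rho$ and $u$ undifferentiated. Equations (2.5) contain only first derivatives of $\tilde g$ and $\phi$. After reduction to first order, the principal part is therefore block diagonal.

For a wave with frequency $\omega$ and wave number $k$ in the fluid frame, the fluid block has determinant $h^3\omega^2(E_\rho\omega^2-P_\rho k^2)$. Besides the light cone and the flow lines, there is thus a sound cone with

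$$c_s^2=P_\rho/E_\rho. \tag{2.6}$$

We call a state $(\phi,\rho)$ in case (I) or (II) **admissible** if

$$\phi>0,\qquad h>0,\qquad E_\rho>0,\qquad 0\le c_s^2\le1. \tag{2.7}$$

The first three conditions say that gravity is attractive, that the fluid has positive inertia [18], and that its energy grows with its density. If $c_s^2<0$, the characteristic roots are not real, and the linearised Cauchy problem for this system is ill posed [19]. If $c_s^2>1$, sound is faster than light. "Stable and causal" in this paper always means (2.7).

## 3 The relation between the equation of state and f(R,T)

### 3.1 The adiabatic condition and the FLRW equations

Assume $\rho+p\ne0$. The adiabatic condition is $\dot\rho+\theta(\rho+p)=0$. Define

$$s(\rho)=\frac{\sqrt{|\rho+p|}}{n},\qquad \frac{s'}{s}=-\frac{1-p'}{2(\rho+p)}. \tag{3.1}$$

For any $f$ we have $\dot W=f_T\dot T-R\dot\phi$. Contracting (2.3) with $u^\nu$ therefore gives $\dot h+h\theta=\kappa\dot p+\frac12f_T\dot T$. Inserting (S), we obtain

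$$(\kappa+f_T)\big[\dot\rho+\theta(\rho+p)\big]=-(\rho+p)\,s\;u^\mu\nabla_\mu\!\left(\frac{f_T}{s}\right). \tag{3.2}$$

Hence **$f_T/s$ is constant along the flow lines of every adiabatic solution**. The converse holds where $\kappa+f_T\ne0$. No symmetry has been used.

In cases (I) and (II), differentiating (S) gives

$$P_\rho=\kappa p'-\tfrac12(1-3p')f_T, \tag{3.3}$$

$$E_\rho=\kappa+\tfrac12(3-p')f_T+(\rho+p)\partial_\rho f_T=\kappa+f_T+(\rho+p)\,s\,\partial_\rho\!\left(\frac{f_T}{s}\right). \tag{3.4}$$

For an FLRW metric with curvature $K$ and $H=\dot a/a$, the field equations are

$$3\phi\Big(H^2+\frac K{a^2}\Big)+3H\dot\phi=E, \tag{3.5}$$

$$\phi\Big(2\dot H+3H^2+\frac K{a^2}\Big)+\ddot\phi+2H\dot\phi=-P. \tag{3.6}$$

### 3.2 Classification of f(R,T)

Fix $K$, and suppose that the solutions from an open set of initial data with $H\ne0$ are adiabatic. Assume $p'\neq\frac13$, so that $T$ can be used in place of $\rho$. In cases (I) and (II) assume also $E_\rho\ne0$, since otherwise (2.5) does not determine $\dot\rho$.

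(a) In case (I), $f$ is already separable. Since $\dot\rho\ne0$, equation (3.2) makes $f_T/s$ independent of $\rho$.

(b) In case (II), the free data are $(a,H,\phi,\rho)$, and (3.5) determines $\dot\phi$. Since $P_\phi=-R/2$, the first equation of (2.5) reads $E_\rho\dot\rho+3Hh+h_\phi\dot\phi=0$. Substituting $\dot\rho=-3H(\rho+p)$ and (3.5) gives

$$h_\phi\left[\frac{E-3\phi K/a^2}{3H^2}-\phi\right]=3\big[(\rho+p)E_\rho-h\big]. \tag{3.7}$$

Because $E_\rho\neq0$, the numerator $E-3\phi K/a^2$ vanishes on no open set. Varying $H$ at fixed $(a,\phi,\rho)$ then shows that $h_\phi=0$ and $(\rho+p)E_\rho=h$. The first relation is $f_{RT}=0$. By (3.4), the second is $\partial_\rho(f_T/s)=0$.

(c) In case (III), $f=\phi(T)R+F(T)$. Here $E$ is linear in $R=6(\dot H+2H^2+K/a^2)$, with nonzero coefficient $\phi_T(\rho+p)$. So (3.5) determines $\dot H$, and (3.6) determines $\ddot\rho$. The data $(a,H,\rho,\dot\rho)$ are free, and $\dot\rho=-3H(\rho+p)$ cannot hold on an open set of them.

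This proves the following, with the converse given by (3.2).

**Result 1.** *Under the assumptions above, near the given data,*

$$f=f_1(R)+F(T),\qquad F_T=c\,\frac{\sqrt{|\rho+p|}}{n}, \tag{3.8}$$

*with $c$ constant. Conversely, every solution of such a theory, homogeneous or not, is adiabatic where $\kappa+F_T\ne0$.*

Separability is thus a consequence of the adiabatic condition. For $p=w\rho$, equation (3.8) reduces to the power law of [4–6],

$$F_T=c_1\rho^{\frac{w-1}{2(1+w)}}. \tag{3.9}$$

For $w=\frac13$ the trace is constant, and (3.2) forces $c_1=0$.

## 4 Evolution of the scale factor

Take $f=R+F(T)$ with (3.9) and $w\ne-1$. Then $\rho\propto a^{-3(1+w)}$, and (3.4) gives $E_\rho=\kappa+F_T$. Equations (3.5) and (3.6) become

$$3\dot a^2=U(a)-3K,\qquad 6\ddot a=U_a, \tag{4.1}$$

$$U=a^2E=Aa^{\alpha}+Ba^{\beta}+\Lambda a^2,\qquad \alpha=-1-3w,\quad \beta=\frac{1-9w}2. \tag{4.2}$$

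Here $A>0$, $B$ is proportional to $c_1$, and $\Lambda$ is an integration constant. For $w=-\frac13$, $a^\beta$ is replaced by $a^2\ln a$. For $w=-1$, equation (2.3) makes $P$ constant and $U=\Lambda a^2$, so the restrictions below still apply. We let $K$ be any real number, since rescaling $a$ brings it to $0$ or $\pm1$.

We use the classical method of [20]. A non-static solution sweeps out one component of the set $\{U>3K\}$, and we follow it in the expanding direction.

- It **starts** at $a=0$ (label $0$), at a simple zero of $U-3K$ (a bounce, $b$), or asymptotically from a multiple zero ($s$).
- It **ends** at $a=\infty$, at a simple zero (recollapse, $r$), or asymptotically at a multiple zero ($s$).

Its *type* consists of these two labels and the successive signs of $\ddot a$.

**Result 2.** *Over all constant $w$ and all $K$, exactly eighteen types occur up to time reversal. They are the static universe, the coasting universe with $\ddot a\equiv0$, and the sixteen types of Table 1.*

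| start → end | successive signs of $\ddot a$ |
|---|---|
| $0\to\infty$ | $(+)$, $(-)$, $(-+)$, $(+-+)$ |
| $0\to r$ | $(-)$, $(+-)$, $(-+-)$ |
| $0\to s$ | $(-)$, $(+-)$ |
| $b\to\infty$ | $(+)$, $(+-)$, $(+-+)$ |
| $s\to\infty$ | $(+)$ |
| $b\to r$ | $(+-)$ |
| $b\to s$ | $(+-)$ |
| $s\to r$ | $(+-)$ |

*Table 1. Types of universe. Types 6 and 8 of [4] differ only in their age and both belong to $0\to\infty$, $(+)$.*

### 4.1 No other type occurs

As a function of $\ln a$, the quantity $aU_a$ solves a third-order linear equation with constant coefficients and real characteristic roots $\alpha,\beta,2$. Unless it vanishes identically, Rolle's theorem allows it at most two zeros, counted with multiplicity. If it does vanish identically, the universe is static or coasting.

A start at $b$ or $s$ makes the first sign $+$. An end at $r$ or $s$ makes the last sign $-$. Each sign change and each label $s$ uses one zero of $U_a$. These rules leave Table 1 and three further candidates:

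$$0\to\infty\ \ (+-),\qquad 0\to\infty\ \ (-+-),\qquad s\to\infty\ \ (+-).$$

In all three, $U$ decreases at large $a$ while staying above $3K$. So $U$ has no growing term, and consists of a constant and at most two negative powers. Then $U_a$ has at most one zero, which excludes the last two candidates. Moreover, if $U$ increases near $a=0$, then $U\to-\infty$ there, which excludes the first.

### 4.2 Every type occurs

**Category $w=0$.** Here $U=A/a+Ba^{1/2}+\Lambda a^2$. For $B>0$ and small $\Lambda<0$, $U$ falls from $+\infty$ to a minimum $m$, rises to a maximum $M$, and falls to $-\infty$.

- $3K<m$ gives $0\to r$, $(-+-)$.
- $3K=m$ gives $0\to s$, $(-)$, as well as $s\to r$ and the static universe.
- $m<3K<M$ gives $0\to r$, $(-)$, and $b\to r$.

For $B=0$ and $\Lambda>0$, $U$ has a single minimum $m$.

- $3K<m$ gives $0\to\infty$, $(-+)$.
- $3K=m$ gives $s\to\infty$.
- $3K>m$ gives $b\to\infty$, $(+)$.

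Finally, $B=\Lambda=K=0$ gives $0\to\infty$, $(-)$.

**Category $w=\frac53$.** Here $U=Aa^{-6}+Ba^{-7}+\Lambda a^2$, and we take $B<0$. For $\Lambda=0$, $U$ rises from $-\infty$ to a positive maximum and decays to zero, so $K=0$ gives $b\to\infty$, $(+-)$. A small $\Lambda>0$ adds a minimum $m$ beyond the maximum. Then $3K<m$ gives $b\to\infty$, $(+-+)$, and $3K=m$ gives $b\to s$.

**Category $w=-\frac23$.** Here $U=Aa+\Lambda a^2+Ba^{7/2}$. The choice $B=\Lambda=K=0$ gives $0\to\infty$, $(+)$. For $B>0$ and large negative $\Lambda$, $U$ rises from zero, falls to a minimum $m<0$, and rises to $+\infty$.

- $3K<m$ gives $0\to\infty$, $(+-+)$.
- $3K=m$ gives $0\to s$, $(+-)$.
- $K=0$ gives $0\to r$, $(+-)$.

**Category $w=-\frac13$.** The choice $B=\Lambda=K=0$ gives the coasting universe. This completes the proof of Result 2.

## 5 Sound speed and acceleration

We return to general $f$. We call matter *ordinary* if $p$ is $C^1$ on $[0,\infty)$, with $p(0)=0$ and $0\le p'<\frac13$. Dust is included. For such matter, (3.1) gives $s'/s\le-1/(4\rho)$, so

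$$s\to\infty\quad\text{and}\quad n\to0\qquad\text{as }\rho\to0. \tag{5.1}$$

### 5.1 Bounds on the trace coupling

The adiabatic condition is not assumed here. At any admissible state of ordinary matter, $h>0$ and $P_\rho\ge0$ give

$$-\kappa<f_T\le\frac{2\kappa p'}{1-3p'}. \tag{5.2}$$

Causality improves the lower bound. From (3.1), (3.3) and (3.4),

$$2(E_\rho-P_\rho)=2(1-p')(\kappa+2f_T)+2(\rho+p)\partial_\rho f_T=(\rho+p)\,s^4\,\partial_\rho\!\left(\frac{\kappa+2f_T}{s^4}\right). \tag{5.3}$$

Suppose that the states on a level curve of $\phi$ are admissible for $0<\rho\le\rho_1$. Then $(\kappa+2f_T)/s^4$ is nondecreasing in $\rho$. By (5.1) and (5.2) it tends to zero as $\rho\to0$. Hence $\kappa+2f_T\ge0$.

For dust, suppose instead that the states between $\rho/N$ and $\rho$ are admissible, with $N>1$ and $c_s^2\le\varepsilon$ for some $0<\varepsilon\le1$. Put $\gamma=(1+3\varepsilon)/(2\varepsilon)$. Then

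$$0\le\varepsilon E_\rho-P_\rho=\varepsilon\rho^{1-\gamma}\,\partial_\rho\big[\rho^\gamma(f_T+\kappa/\gamma)\big]. \tag{5.4}$$

Integrating from $\rho/N$ to $\rho$, and using $f_T>-\kappa$ at the lower end, gives the second part of the next statement.

**Result 3.** *Let $f$ be any function in case (I) or (II). If ordinary matter is admissible at fixed $\phi$ for all densities up to $\rho$, then*

$$-\frac\kappa2\le f_T\le\frac{2\kappa p'}{1-3p'}. \tag{5.5}$$

*If dust is admissible at fixed $\phi$ on $[\rho/N,\rho]$, with $c_s^2\le\varepsilon$, then at density $\rho$*

$$0\le-\frac{f_T}{\kappa}<\frac{2\varepsilon}{1+3\varepsilon}+\frac{1+\varepsilon}{1+3\varepsilon}\,N^{-\gamma}. \tag{5.6}$$

All the constants are sharp.

- The model $f=R-\kappa T/2$ has $c_s^2=1$ for every ordinary fluid.
- For $p=w\rho$, the model $f=R+2\kappa wT/(1-3w)$ has $c_s^2=0$.
- For dust, $f=R+F(T)$ with $F_T=-\kappa/\gamma-C\rho^{-\gamma}$ and $C\ge0$ has $c_s^2=\varepsilon$. It approaches (5.6) as $F_T$ at density $\rho/N$ approaches $-\kappa$.

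The bound (5.6) needs only a modest range of densities. For example, $N=2$ and $\varepsilon=10^{-5}$ give $|f_T|<2\times10^{-5}\kappa$, whatever the form of $f$. For comparison, microwave background analyses in GR limit a constant dark matter $c_s^2$ to a few times $10^{-6}$ [21].

The assumption $E_\rho>0$ can be weakened to $E_\rho\ne0$ if all densities are allowed. Indeed, $E_\rho<0$ and $c_s^2\ge0$ would give $P_\rho\le0$, hence $f_T\ge0$ and $h\ge\kappa\rho$. This contradicts $h_\rho=E_\rho+P_\rho<0$ at large $\rho$.

### 5.2 Admissible adiabatic universes

Consider a single adiabatic FLRW solution with ordinary matter and $a\to\infty$. Then $n\propto a^{-3}$, so $\rho\to0$. By (3.2), $f_T=cs$ along the solution. If its states are admissible, (5.2) keeps $f_T$ bounded, while $s\to\infty$. Therefore $c=0$.

For the theories of section 4, with any $w$, we have $h=(\rho+p)E_\rho$ and

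$$c_s^2=\frac{\kappa w+\frac12(3w-1)F_T}{\kappa+F_T}. \tag{5.7}$$

We now require (2.7) at all densities.

- The conditions $h>0$ and $E_\rho>0$ give $w>-1$.
- For $w\ne1$, $F_T\to0$ at one end of the density range, so $0\le w<1$.
- If in addition $c_1\neq0$, then $|F_T|\to\infty$ as $\rho\to0$. This requires $c_1>0$ and $w\geq\frac13$, and $w=\frac13$ is excluded because $c_1=0$ there.
- For $\frac13<w<1$ and $c_1>0$, (5.7) is a weighted mean of two numbers in $(0,1)$, so the theory is admissible.
- For $w=1$, $c_s^2=1$, and only $\kappa+c_1>0$ is needed.

In each surviving theory, $U-\Lambda a^2$ is a positive combination of negative powers of $a$. So $U_a/a$ is strictly increasing, and $U$ either decreases throughout or has a single minimum. The latter happens only for $\Lambda>0$.

**Result 4.** *For any $f$, an admissible adiabatic FLRW solution with ordinary matter and $a\to\infty$ has $f_T=0$ along its whole history.*

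*An adiabatic theory $R+F(T)$ with $p=w\rho$ is admissible at all densities exactly in the following cases:*

- *$0\le w\le\frac13$ and $c_1=0$;*
- *$\frac13<w<1$ and $c_1\ge0$;*
- *$w=1$ and $c_1>-\kappa$.*

*These theories have seven types of evolution: the static universe; $0\to\infty$ with $(-)$ or $(-+)$; $0\to r$ and $0\to s$ with $(-)$; and $b\to\infty$ and $s\to\infty$ with $(+)$. Acceleration requires $\Lambda>0$.*

All seven already occur for dust in GR with a cosmological constant.

For dust, (5.7) reads $c_s^2=-c_1/[2(\kappa\sqrt\rho+c_1)]$. Of the three modes compared with supernovae in [4], modes (5-3) and (5-9) have $c_1>0$, so $c_s^2<0$ at all times. Mode (5-2) has $c_1=0$ and is $\Lambda$CDM.

### 5.3 Acceleration without dark energy

We now drop the adiabatic condition and allow either (S) or (V). Suppose that ordinary matter is admissible at fixed $\phi$ for all densities up to $\rho$.

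First, we show that $P$ and $W/2$ have the same finite limit as $\rho\to0$.

- In (S), $f_T$ is bounded near $\rho=0$ by (5.2). So $W$ has a limit, and $P-W/2=\kappa p\to0$.
- In (V), $E_\rho=h/(\rho+p)$, which gives $\partial_\rho(h/n)=P_\rho/n\ge0$. Hence $h\to0$ by (5.1). Since $0\le P_\rho\le h_\rho$, $P$ has a finite limit, and $P-W/2=h-\kappa\rho\to0$.

Call this limit $-V(\phi)$. If the level curve ends at a point of $T=0$ where $f$ and $f_R$ are continuous, then $V=\frac12(Rf_R-f)$ at that point. This is the potential of the vacuum theory $f(R,0)$.

Since $P_\rho\ge0$, we have $P\ge-V$. For any timelike vector $t^\mu$ of unit length in $\tilde g$, we also have $(\tilde u_\mu t^\mu)^2\ge1$. Inserting both inequalities in (2.4) gives the following.

**Result 5.** *In either formulation, under the assumption above,*

$$\tilde R_{\mu\nu}t^\mu t^\nu\ \ge\ \frac{h/2-V(\phi)}{\phi^2}. \tag{5.8}$$

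*In the Einstein frame, only the vacuum potential can therefore cause acceleration.*

Second, we consider theories without dark energy, meaning that $f(R,0)=R$. Let $f$ be defined for all real $R$ and for $0\le\rho<\rho_1$, and let it be continuous at $T=0$. Impose $h>0$ and the Dolgov–Kawasaki condition $f_{RR}\ge0$ [22] for $0<\rho<\rho_1$. All three cases of section 2.2 are allowed.

In (S), $h>0$ means $f_T>-\kappa$. In (V), it means $T'f_T<2\kappa$. For ordinary matter $T$ decreases from zero as $\rho$ grows. Integrating from $\rho=0$ at fixed $R$ gives

$$f(R,T)-R\le\kappa|T|\quad\text{in (S)},\qquad f(R,T)-R\le2\kappa\rho\quad\text{in (V)}. \tag{5.9}$$

At fixed $T$, the function $f-R$ is thus convex in $R$ and bounded above on the whole real line. Such a function is constant. Hence $f=R+F(T)$ with $F(0)=0$, so that $\tilde g=g$ and $V=0$. Result 5 now applies.

**Result 6.** *In either formulation, let $f(R,0)=R$, and let $f_{RR}\ge0$ and $h>0$ for all real $R$ and all $0<\rho<\rho_1$, with ordinary matter. Then $f=R+F(T)$. If these states are admissible, every solution in this density range satisfies*

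$$R_{\mu\nu}t^\mu t^\nu>0\quad\text{for all timelike }t^\mu.$$

*In particular, $\ddot a<0$ in every FLRW universe, whatever its curvature.*

The last assertion follows from $R_{\mu\nu}u^\mu u^\nu=-3\ddot a/a$. The same proof with $f(R,0)=R-2\Lambda$ gives $\ddot a/a<\Lambda/3$.

The condition $c_s^2\ge0$ cannot be omitted. Mode (5-3) of [4] satisfies all the other hypotheses, and it accelerates.

## 6 Conclusion

We have extended the analysis of Sun and Huang from the form $R+F(T)$ and five equations of state to general $f(R,T)$. The adiabatic condition forces separability and fixes $F$ for any barotropic fluid. For $R+F(T)$ with constant $w$, the complete list of evolutions has eighteen types. Stability and causality at all densities reduce it to seven types already present in GR.

Without the adiabatic condition, the standard equations still confine $f_T$ to the range (5.5). For cold matter, $|f_T|/\kappa$ is at most about twice the bound on $c_s^2$. In both formulations, a theory that meets the stability conditions of Result 6 and is GR in vacuum cannot accelerate.

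These statements have definite limits. They concern a single barotropic fluid, and stability is judged by (2.7); we have not proved a nonlinear ill-posedness theorem. Result 6 uses its hypotheses for all real $R$. For theories with a restricted curvature range, Result 5 is the available substitute.

The bounds of Result 3 are specific to (S). For dust in case (II) of (V), one finds $c_s^2=-\rho W_{TT}/(2\kappa+f_T)$. Dust is then exactly cold if and only if $f_{RR}f_{TT}=f_{RT}^2$, which means $E=V(\phi)+m(\phi)\rho$ for some function $m$. These are scalar-tensor theories with a field-dependent particle mass. By (5.8), they accelerate in the Einstein frame only when the potential $V$ is positive, that is, when it acts as dark energy.
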